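\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Absolutely Stable Time Crystals in\\ Uniformly Convex Langevin Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A discrete time crystal is a periodically driven many-body system that
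oscillates forever at a multiple of the driving period. Machado, Zhuang, Yao
and Zaletel gave numerical evidence that a lattice of Hamiltonian oscillators
in a Langevin bath at positive temperature can be a time crystal. Their
argument rests on a bound for the joint probability of thermal errors, whose
proof they left open. We construct, for every cellular automaton, a smooth,
time-periodic, finite-range Hamiltonian whose Langevin dynamics simulates the
automaton and provably satisfies this bound. We deduce that time crystals of
every period exist in every dimension $d\ge2$, at any prescribed friction and
temperature. They survive all small perturbations of at most linear growth,
including aperiodic and non-Hamiltonian ones. The potential can be uniformly
convex at all times, and we find the exact threshold for this: with Hessian
between $K$ and $L$, time crystals exist if the friction is less than
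$\sqrt L-\sqrt K$ and do not exist if it is greater. The proof stores
information in the slow mode of a rotating harmonic trap, on which potential
forces act non-reciprocally, and uses the thermal noise to resolve states
that lie between two symbols.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Place an oscillator with position $q_x\in\R^N$ and momentum $p_x\in\R^N$ at
each site $x\in\Z^d$. Given a finite-range potential $U(q,t)$ of period $\tau$
in $t$, a friction $\gamma>0$ and a temperature $T$, the Floquet--Langevin
dynamics is
\begin{equation}\label{eq:FL}
 dq_x=p_x\,dt,\qquad
 dp_x=-\partial_xU(q,t)\,dt-\gamma p_x\,dt+\sqrt{2\gamma T}\,dW_x .
\end{equation}
Here $\partial_x=\partial/\partial q_x$, and the $W_x$ are independent
Brownian motions. The system is a \emph{discrete time crystal} if a local
observable oscillates with period $m\tau$, $m\ge2$, for all time. It is
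\emph{absolutely stable} if the oscillation survives every small perturbation,
even one that is not periodic. See \cite{Zaletel} for a survey.

At $T=0$ a single driven oscillator can have an attracting orbit of period
$m\tau$. At $T>0$ the noise eventually makes it slip by one driving period, so
an infinite lifetime requires the oscillators to correct one another. Natural
arrays of parametrically driven oscillators were found to have a long but
finite lifetime \cite{YNBZ}. Probabilistic cellular automata, in contrast, can
oscillate forever \cite{BGHJM}, by Toom's stability theorem \cite{Toom}. That
theorem applies when the errors, meaning the violations of the update rule,
satisfy
\begin{equation}\label{eq:sparse}
 \Pp(\text{an error occurs at every point of }A)\le\eps^{|A|}
 \quad\text{for every finite space-time set }A
\end{equation}
with $\eps$ small.

Machado, Zhuang, Yao and Zaletel \cite{MZYZ} proposed to simulate such an
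automaton by \eqref{eq:FL}. The errors of the simulation are not independent.
Positions are continuous and unbounded, so an oscillator can remain between
two symbols, or retain a large fluctuation, for many periods. Forces are
reciprocal, so reading an oscillator disturbs it. The authors of \cite{MZYZ}
tested \eqref{eq:sparse} numerically through low-order cumulants and
identified a rigorous proof as an important open question.

\begin{question}\label{q}
Can \eqref{eq:FL} simulate a given cellular automaton at positive temperature
with errors that satisfy \eqref{eq:sparse}? In particular, can it be an
absolutely stable time crystal?
\end{question}

\subsection{Contributions}

We answer both parts of Question~\ref{q} affirmatively.
Theorem~\ref{thm:sim} gives \eqref{eq:sparse} for every automaton and every
$\eps>0$. Theorem~\ref{thm:tc} gives absolutely stable time crystals for
$d\ge2$, with one potential serving all temperatures below any prescribed
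bound. Our Hamiltonian differs from the quartic one simulated in \cite{MZYZ},
and we make no claim about that particular model.

The construction needs no potential wells. The Hessian of $U$ can be confined
to any interval $[K,L]\subset(0,\infty)$ with $\sqrt L-\sqrt K>\gamma$. At
small friction the lattice is therefore nearly harmonic. This condition is
sharp (Corollary~\ref{cor:sharp}).

The proof has three ingredients. First, a damped anisotropic trap rotating at
a suitable speed has one slow mode. This mode is displaced along one direction
but responds to forces along another, which lets a potential write into one
oscillator while barely disturbing the oscillators it reads. Second, we round
each computed value with a function whose transition zones are much narrower
than the thermal fluctuations. An undecided state must then be renewed by an
unlikely event in every period. Third, large fluctuations are controlled
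pathwise by moving averages of independent variables.

\subsection{Setting and notation}

For $0<K<L$, let $\cU(K,L)$ be the class of formal sums
\[
 U(q,t)=\sum_{x\in\Z^d}\Phi\bigl((q_{x+j})_{j\in\cN},t\bigr)
\]
with the following properties. The range $\cN\subset\Z^d$ is finite, $\Phi$ is
smooth and periodic in $t$, and
$K|\xi|^2\le\langle\xi,\nabla^2U(q,t)\xi\rangle\le L|\xi|^2$ for all $q$, all
$t$ and all finitely supported $\xi$. The period is denoted by $\tau$.

Write $z_x=(q_x,p_x)$. The drift in \eqref{eq:FL} is Lipschitz on the Hilbert
space $\cX=\{z:\sum_xe^{-|x|}|z_x|^2<\infty\}$. Hence \eqref{eq:FL} is well
posed there, and its one-period transition kernel $P$ is Feller. A law on
$\cX$ is \emph{tempered} if $\sup_x\E|z_x|^2<\infty$. An \emph{$m$-cycle} is a
list of distinct tempered laws $\mu_0,\dots,\mu_{m-1}$ with
$\mu_aP=\mu_{a+1\bmod m}$.

A \emph{$\delta$-perturbed solution} is a continuous adapted process that
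satisfies $\sup_x\E\sup_{t\le t_0}|z_x(t)|^2<\infty$ for all $t_0$ and
\begin{equation}\label{eq:pert}
 dq_x=p_x\,dt,\qquad
 dp_x=\bigl(-\partial_xU(q,t)-\gamma p_x+F_x(t)\bigr)dt
 +\sqrt{2\gamma T_x(t)}\,dW_x .
\end{equation}
The $W_x$ are independent Brownian motions with respect to a common filtration
$(\cF_t)$. The temperatures $T_x(t)$ are deterministic and measurable. The
forces $F_x$ are arbitrary progressively measurable processes such that
\begin{equation}\label{eq:F}
 |F_x(t)|\le\delta\Bigl(1+\sum_{x'}\pi(x'-x)\,|z_{x'}(t)|\Bigr)
\end{equation}
for some probability vector $\pi$ on $\Z^d$. This covers disorder, aperiodic
driving, non-conservative forces, changes of friction and additional harmonic
couplings of summable range.

A \emph{cellular automaton} consists of an alphabet $S=\{0,\dots,m-1\}$ with
$m\ge2$, a finite set $\cN\subset\Z^d$ containing $0$, and a rule
$f:S^{\cN}\to S$. An \emph{encoding} consists of states
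$z^{(a)}=(q^{(a)},p^{(a)})\in\R^{2N}$ for $a\in S$ and a linear functional $Y$
on $\R^N$ with $Y(q^{(a)})=a$. A solution \emph{starts within $\delta$ of}
$\eta^\circ\in S^{\Z^d}$ if $|z_x(0)-z^{(\eta^\circ_x)}|\le\delta$ for all
$x$. Let $\eta_x(k)$ be the element of $S$ nearest to $Y(q_x(k\tau))$, the
smaller one if there are two. There is an \emph{error} at $(x,k+1)$ if
\[
 \eta_x(k+1)\ne f\bigl((\eta_{x+j}(k))_{j\in\cN}\bigr).
\]
A family of events $(E_v)_{v\in\Z^{d+1}}$ is \emph{$\eps$-sparse} if
$\Pp(\bigcap_{v\in A}E_v)\le\eps^{|A|}$ for all finite $A$. Events at indices
where they have not been defined are empty.

\subsection{Main results}

\begin{theorem}[Simulation with sparse errors]\label{thm:sim}
Let $0<K<L$, $0<\gamma<\sqrt L-\sqrt K$, $0<T_-\le T_+$ and $\eps\in(0,1)$.
For every cellular automaton on $\Z^d$, $d\ge1$, there are $U\in\cU(K,L)$ with
$N=4$ and range $\cN$, an encoding, and $\delta>0$ with the following
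property. For every $\delta$-perturbed solution that has temperatures in
$[T_-,T_+]$ and starts within $\delta$ of some configuration, the error events
are $\eps$-sparse.
\end{theorem}

For time crystals, the lower bound on the temperature can be dropped.

\begin{theorem}[Absolutely stable time crystals]\label{thm:tc}
Let $d\ge2$, $m\ge2$, $0<K<L$, $0<\gamma<\sqrt L-\sqrt K$, $T_+>0$ and
$\eps\in(0,1/2)$. There are $U\in\cU(K,L)$ with $N=4$, an encoding, and
$\delta>0$ such that the following hold.
\begin{enumerate}
\item[\rm(i)] Every $\delta$-perturbed solution that has temperatures in
$[0,T_+]$ and starts within $\delta$ of the zero configuration satisfies
\[
 \Pp\Bigl(\bigl|Y(q_x(k\tau))-(k\bmod m)\bigr|\le\tfrac18\Bigr)\ge1-\eps
 \qquad\text{for all }x\in\Z^d,\ k\ge0 .
\]
\item[\rm(ii)] For every $T\in[0,T_+]$, the dynamics \eqref{eq:FL} has an
$m$-cycle of translation-invariant laws.
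\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{sec:proofs}. Every $\gamma>0$
satisfies their hypothesis for suitable $K$ and $L$, so they answer
Question~\ref{q} at every friction and temperature. In the opposite regime the
dynamics forgets its initial state.

\begin{proposition}[Contraction above the threshold]\label{prop:contr}
Let $\gamma>\sqrt L-\sqrt K$ and $U\in\cU(K,L)$, with any $d$, $N$ and
$T\ge0$. Let $z,\tilde z$ solve \eqref{eq:FL} with the same noise and with
tempered initial laws. Then there are $C,c>0$ such that
$\sup_x\E|z_x(t)-\tilde z_x(t)|^2\le Ce^{-ct}$ for all $t\ge0$.
\end{proposition}

\begin{corollary}[Sharpness of the friction threshold]\label{cor:sharp}
Let $d\ge2$, $m\ge2$ and $T>0$. If $0<\gamma<\sqrt L-\sqrt K$, then
\eqref{eq:FL} has an $m$-cycle for some $U\in\cU(K,L)$. If
$\gamma>\sqrt L-\sqrt K$, then it has no $m$-cycle for any $U\in\cU(K,L)$.
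\end{corollary}

These two statements are proved in Section~\ref{sec:upper}.

\subsection{Related work}

Toom's theorem \cite{Toom} is the main external input. For other proofs and
extensions see Berman and Simon \cite{BS} and Swart, Szab\'o and Toninelli
\cite{SST}. Bennett, Grinstein, He, Jayaprakash and Mukamel \cite{BGHJM}
observed that Toom's rule stabilizes periodic states, and Gielis and MacKay
\cite{GM} used it to construct coupled map lattices with phase transitions.
McGinley, Roy and Parameswaran \cite{MRP} use Toom-like dynamics in noisy
quantum spin systems. Stahl, Lake and Khemani \cite{SLK} study how periodic
driving or a pair of baths can simulate active dynamics, including Toom's rule
in an Ising model.

The closest work is \cite{MZYZ}. From it we take the problem, and also the
scheme of two registers per site that are updated in turn. There the symbols
are wells of a pinning potential, and \eqref{eq:sparse} is supported
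numerically.

The threshold $\sqrt L-\sqrt K$ for contraction of kinetic Langevin dynamics
is known; see Monmarch\'e \cite{Mon} and \cite[Remark~9]{Mon2}.
Proposition~\ref{prop:contr} adapts that estimate to the infinite lattice. The
new half of Corollary~\ref{cor:sharp} is the existence of time crystals all
the way up to the threshold.

Several devices in the proof appear elsewhere. The rescaling
$V\mapsto R^2V(\cdot/R)$ keeps Hessian bounds fixed and in effect divides the
noise by $R$. Bou-Rabee \cite{BR} uses it to convert the attracting heavy-ball
cycles of Goujaud, Taylor and Dieuleveut \cite{GTD} into metastability of
Langevin splitting schemes on convex potentials. The instability of rotating
anisotropic traps is classical \cite{Kir}. Coupling a force linearly to an
auxiliary coordinate, in order to give it a variational form, goes back at
least to Bateman \cite{Bat}. That a continuous system cannot always decide
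between two symbols in bounded time is Lamport's ``Buridan's principle''
\cite{Lam}.

\subsection{Organization of the paper}

Section~\ref{sec:trap} analyzes the rotating trap.
Section~\ref{sec:protocol} defines the potential and describes one driving
period pathwise. Section~\ref{sec:proofs} contains the probability estimates
and the proofs of the two theorems. Section~\ref{sec:upper} treats high
friction, Section~\ref{sec:pair} reduces the construction to pair
interactions, and Section~\ref{sec:disc} discusses what remains open.

\section{A rotating trap as an overdamped register}\label{sec:trap}

Fix $0<\gamma<\sqrt L-\sqrt K$. For a parameter $b\in(0,\gamma]$, put
\[
 s=\sqrt K+\sqrt L,\quad \omega_1=\frac{s-b}2,\quad \omega_2=\frac{s+b}2,\quad
 \nu=\sqrt{\omega_1\omega_2},\quad
 H=\begin{pmatrix}\omega_1^2&0\\0&\omega_2^2\end{pmatrix},\quad
 J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
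\]
The eigenvalues of $H$ lie in a compact subset of $(K,L)$ that does not depend
on $b$.

Consider a planar oscillator with position $q$. Let $u=e^{-\nu tJ}q$, and let
the potential be $\frac12\langle u,Hu\rangle$. If an additional force
$e^{\nu tJ}\mathsf f$ acts on $q$, then
\[
 \ddot u+(\gamma I+2\nu J)\dot u+(H-\nu^2I+\gamma\nu J)u=\mathsf f .
\]
We write this as $\dot X=\mathsf AX+(0,\mathsf f)$ for $X=(u,\dot u)\in\R^4$.

\begin{lemma}[The slow mode]\label{lem:trap}
There is $C_1\ge1$ such that the following hold for all $b<\gamma$ close
enough to $\gamma$.
\begin{enumerate}
\item[\rm(i)] The matrix $\mathsf A$ has a simple eigenvalue $-h$, where
$0<h\le\gamma/4$ and $h\to0$ as $b\uparrow\gamma$.
\item[\rm(ii)] Let $\mathsf e=(r,-hr)$ be a corresponding eigenvector with
$|r|=1$, and let $\Pi$ be the spectral projection for the other eigenvalues.
Then $\|e^{\mathsf At}\Pi\|\le C_1e^{-\gamma t/4}$ for $t\ge0$.
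\item[\rm(iii)] There are $\ell,n\in\R^2$ with $|\ell|,|n|\le C_1$ such that
\[
 (0,\mathsf f)=(\ell\cdot\mathsf f)\,\mathsf e+\Pi(0,\mathsf f)
 \quad\text{for all }\mathsf f\in\R^2,
 \qquad n\cdot r=0,\qquad n\cdot\ell=1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvalues of $\mathsf A$ are the zeros of $\det Q(\lambda)$, where
\[
 Q(\lambda)=(\lambda^2+\gamma\lambda-\nu^2)I+H+\nu(2\lambda+\gamma)J .
\]
Put $\xi=\lambda^2+\gamma\lambda$. Since $(2\lambda+\gamma)^2=4\xi+\gamma^2$
and $(\omega_1^2-\nu^2)(\omega_2^2-\nu^2)=-\nu^2b^2$, we have
\[
 \det Q(\lambda)=\xi^2+s^2\xi+\nu^2(\gamma^2-b^2).
\]
At $b=\gamma$ the eigenvalues are therefore $0$, $-\gamma$ and
$-\gamma/2\pm i(s^2-\gamma^2/4)^{1/2}$, all simple. For $b$ slightly below
$\gamma$, the root $\xi$ near zero is negative, so the eigenvalue near zero is
real and negative. This proves (i). Simple eigenvalues and their spectral
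projections depend continuously on $b$, up to and including $b=\gamma$. This
proves (ii).

Let $\ell$ consist of the last two coordinates of the left eigenvector for
$-h$, normalized to have product one with $\mathsf e$. This gives the first
identity in (iii). The eigenvector equations imply $\ell\ne0$,
$\ell^\top Q(-h)=0$ and $Q(-h)r=0$. At $b=\gamma$,
\[
 Q(0)=\gamma\begin{pmatrix}-\omega_1&-\nu\\ \nu&\omega_2\end{pmatrix},
 \qquad r\parallel(\sqrt{\omega_2},-\sqrt{\omega_1}),
 \qquad \ell\parallel(\sqrt{\omega_2},\sqrt{\omega_1}).
\]
Thus $r$ and $\ell$ are linearly independent at $b=\gamma$. By continuity, the
two equations for $n$ have a solution that stays bounded for $b$ near
$\gamma$.
\end{proof}

The slow mode is displaced along $r$, and a force along $n$ drives it although
$n\perp r$. Consequently a potential term of the form $(n\cdot u)\,G$, where
$G$ depends on other oscillators, drives the slow mode in proportion to $G$.
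Its reaction on the other oscillators is proportional to $n\cdot u$, which
vanishes on the slow mode.

\section{The driving protocol}\label{sec:protocol}

Fix a cellular automaton and $T_+>0$. The construction has positive parameters
$\sigma,w,\Delta,\kappa,h,\delta$, where $h$ is selected through $b$. They
will be chosen small, in this order, in Proposition~\ref{prop:const}.

\subsection{The potential}

Let $\tau$ be the least multiple of $2\pi/\nu$ for which
$\Lambda:=e^{h\tau/2}\ge8m$, and put
\begin{equation}\label{eq:R}
 R=\frac{|\ell|}{\sigma}\Bigl(\frac{\gamma T_+}{h}\Bigr)^{1/2}.
\end{equation}
Each site carries two planar oscillators, called registers, so that
$q_x=(q_x^1,q_x^2)\in\R^4$. For $i=1,2$ define
\[
 u_x^i=e^{-\nu tJ}q_x^i,\qquad X_x^i=(u_x^i,\dot u_x^i),\qquad
 y_x^i=\frac{r\cdot u_x^i}R,\qquad v_x^i=\frac{n\cdot u_x^i}R .
\]
The state $z^{(a)}$ is the one for which $X^1=Ra\mathsf e$ and $X^2=0$ at
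$t=0$. We take $Y(q_x)=r\cdot q_x^1/R$, so that $Y(q_x(k\tau))=y_x^1(k\tau)$.

We use the following smooth functions, all with bounded derivatives.
\begin{itemize}
\item Let $(\chi_a)_{a\in S}$ be a nonnegative partition of unity on $\R$ with
$\chi_a=1$ on $[a-\frac14,a+\frac14]$. Interpolate the rule by
\[
 G\bigl((y_j)_{j\in\cN}\bigr)
 =\sum_{\eta\in S^{\cN}}f(\eta)\prod_{j\in\cN}\chi_{\eta_j}(y_j)\in[0,m-1].
\]
\item Let $\cH=\{\frac12,\frac32,\dots,m-\frac32\}$. The rounding function
$g:\R\to[0,m-1]$ sends $y$ to the nearest element of $S$ whenever
$\dist(y,\cH)\ge w$.
\item The pulse $\rho\ge0$ has compact support in $(0,\Delta)$ and satisfies
$\int e^{u}\rho(u)\,du=1$. Put $\rho_1(t)=\sum_{k\in\Z}\rho(h(t-k\tau))$ and
$\rho_2(t)=\rho_1(t-\tau/2)$.
\item The cutoff $\psi$ satisfies $\psi(v)=v$ for $|v|\le\kappa$, and
$|\psi|\le2\kappa$ and $|\psi'|\le1$ everywhere.
\end{itemize}
Write $G_x=G((y^1_{x+j})_{j\in\cN})$. The potential is
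\begin{equation}\label{eq:U}
 U=\sum_{x,i}\tfrac12\langle u_x^i,Hu_x^i\rangle+V,\qquad
 V=-h\Lambda R^2\sum_x
 \Bigl[\rho_1(t)\,\psi(v_x^2)\,G_x+\rho_2(t)\,\psi(v_x^1)\,g(y_x^2)\Bigr].
\end{equation}
It is smooth, translation invariant and $\tau$-periodic. Let
\[
 t_k^1=k\tau,\qquad t_k^2=k\tau+\tau/2,\qquad I_k^i=[t_k^i,t_k^i+\Delta/h].
\]
During $I_k^1$, register 2 receives the value of the rule computed from
register 1. During $I_k^2$, register 1 receives the rounded value of
register~2.

Differentiating \eqref{eq:U} gives
$-R^{-1}\partial V/\partial u_x^i=h(\varphi_x^i\,n+\tilde\varphi_x^i\,r)$,
where
\begin{align*}
 \varphi_x^2&=\Lambda\rho_1\psi'(v_x^2)\,G_x,&
 \tilde\varphi_x^2&=\Lambda\rho_2\,\psi(v_x^1)\,g'(y_x^2),\\
 \varphi_x^1&=\Lambda\rho_2\psi'(v_x^1)\,g(y_x^2),&
 \tilde\varphi_x^1&=\Lambda\rho_1\sum_{j\in\cN}\psi(v^2_{x-j})\,(\partial_jG)_{x-j}.
\end{align*}
Put
$C_2=32m\|\rho\|_\infty\bigl(m+\|g'\|_\infty+\sum_j\|\partial_jG\|_\infty\bigr)$
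and $\kappa'=\kappa/(6C_1)$. The constant $C_2$ does not depend on $\kappa$ or
$h$. We impose the conditions
\begin{equation}\label{eq:cond}
 w\le\tfrac1{32},\quad(2m+1)\Delta\le w,\quad\kappa\le w,\quad
 C_1C_2\kappa\le\tfrac w2,\quad\Lambda\le16m,\quad
 \frac{8C_1^2C_2h}\gamma\le\kappa' .
\end{equation}
Then $|\varphi_x^i|\le C_2$ and $|\tilde\varphi_x^i|\le C_2\kappa$ in every
configuration. The intervals $I_k^i$ are disjoint, because
$\Delta<1<\log\Lambda=h\tau/2$.

\subsection{Decomposition of a solution}

Consider a $\delta$-perturbed solution that starts within $\delta$ of
$\eta^\circ$. The processes $\widetilde W_x^i=\int e^{-\nu tJ}dW_x^i$ are
again independent Brownian motions. By Lemma~\ref{lem:trap} and variation of
constants,
\begin{equation}\label{eq:dec}
 X_x^i/R=(D_x^i+\widetilde D_x^i+\zeta_x^i)\,\mathsf e
 +\widetilde Z_x^i+Z_x^i+\Theta_x^i .
\end{equation}
With the indices suppressed and all integrals taken over $t'\in[0,t]$, the
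terms are
\begin{align*}
 D&=\mathbf 1_{\{i=1\}}\eta_x^\circ e^{-ht}+\int e^{-h(t-t')}h\varphi\,dt',&
 \widetilde D&=(\ell\cdot r)\int e^{-h(t-t')}h\tilde\varphi\,dt',\\
 \zeta&=\frac1R\int e^{-h(t-t')}\sqrt{2\gamma T_x}\;\ell\cdot d\widetilde W,&
 \widetilde Z&=h\int e^{\mathsf A(t-t')}\Pi(0,\varphi n+\tilde\varphi r)\,dt',\\
 Z&=\frac1R\int e^{\mathsf A(t-t')}\Pi\bigl(0,\sqrt{2\gamma T_x}\,d\widetilde W\bigr),&
 \Theta&=e^{\mathsf At}\Theta(0)
 +\frac1R\int e^{\mathsf A(t-t')}(0,e^{-\nu t'J}F)\,dt'.
\end{align*}
Here $R\Theta(0)$ is the initial deviation from the encoded state. By
\eqref{eq:cond}, we always have $|\widetilde D|\le w/2$ and
$|\widetilde Z|\le\kappa'$.

For $k\ge0$ define three events, each with the supremum taken over
$i\in\{1,2\}$ and $t\in[k\tau,(k+1)\tau]$:
\[
 E^{\zeta}_{x,k}=\{\sup|\zeta_x^i|>\tfrac1{32}\},\qquad
 E^{Z}_{x,k}=\{\sup|Z_x^i|>\kappa'\},\qquad
 E^{\Theta}_{x,k}=\{\sup|\Theta_x^i|>\kappa'\}.
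\]
Call the cell $(x,k)$ \emph{quiet} if none of them occurs. Since
$n\cdot r=0$, equation \eqref{eq:dec} shows that in a quiet cell
\begin{equation}\label{eq:quiet}
 |v_x^i|\le\kappa,\qquad|y_x^i-D_x^i-\zeta_x^i|\le w
 \qquad\text{on }[k\tau,(k+1)\tau].
\end{equation}

The values written into the registers are $c_x^1(0)=\eta_x^\circ$ and, for
$k\ge0$,
\begin{align*}
 c_x^2(k)&=\int_0^\Delta e^u\rho(u)\,\bigl[\psi'(v_x^2)G_x\bigr](t_k^1+u/h)\,du,\\
 c_x^1(k+1)&=\int_0^\Delta e^u\rho(u)\,\bigl[\psi'(v_x^1)g(y_x^2)\bigr](t_k^2+u/h)\,du .
\end{align*}
They always lie in $[-m,m]$. Since $\Lambda=e^{h\tau/2}$, summing the
contributions of the completed pulses gives
\begin{equation}\label{eq:D}
 D_x^i(t)=e^{-h(t-t_k^i)}\sum_{l=0}^k\Lambda^{-2(k-l)}c_x^i(l),
 \qquad t\in I_k^i .
\end{equation}
Finally, put $\beta_x(k)=D_x^2(t_k^2)+\zeta_x^2(t_k^2)$. Call the cell $(x,k)$
\emph{undecided} if
\begin{equation}\label{eq:tie}
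 \dist(\beta_x(k),\cH)\le4w\qquad\text{or}\qquad
 \sup_{t\in I_k^2}\bigl|\zeta_x^2(t)-e^{-h(t-t_k^2)}\zeta_x^2(t_k^2)\bigr|>w .
\end{equation}

\subsection{One driving period}

The next lemma is deterministic. It assumes nothing about the cells that it
does not mention.

\begin{lemma}[Reading, computing and rounding]\label{lem:step}
Assume \eqref{eq:cond}, and let $(x,k)$ be quiet.
\begin{enumerate}
\item[\rm(i)] For $i=1,2$ we have $|y_x^i-c_x^i(k)|\le\frac18$ on $I_k^i$.
Moreover, $|y_x^1((k+1)\tau)-c_x^1(k+1)|\le\frac18$.
\item[\rm(ii)] Let $\cN'\subset\cN$. Suppose that $(x+j,k)$ is quiet and
$c^1_{x+j}(k)\in S$ for every $j\in\cN'$. Suppose also that $f(\eta)=a$ for
every $\eta\in S^{\cN}$ with $\eta_j=c^1_{x+j}(k)$ for all $j\in\cN'$. Then
$c_x^1(k+1)=a$.
\item[\rm(iii)] If $(x,k)$ is not undecided, then $c_x^1(k+1)\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:D}, on $I_k^i$ we have
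$|D_x^i-c_x^i(k)|\le m\Delta+2m\Lambda^{-2}\le\frac1{16}$. The same bound holds
for $|D_x^1((k+1)\tau)-c_x^1(k+1)|$. Now use \eqref{eq:quiet} together with
$|\zeta_x^i|\le\frac1{32}$ and $w\le\frac1{32}$.

(ii) By (i), on $I_k^1$ each $y^1_{x+j}$ with $j\in\cN'$ is within $\frac18$
of the symbol $c^1_{x+j}(k)$. Only patterns that agree with these symbols
contribute to $G_x$, so $G_x=a$ on $I_k^1$. By \eqref{eq:quiet},
$\psi'(v_x^2)=1$, and therefore $c_x^2(k)=a$. Applying (i) to register~2 gives
$g(y_x^2)=a$ on $I_k^2$. Since $\psi'(v_x^1)=1$, we get $c_x^1(k+1)=a$.

(iii) We have $|\beta_x(k)|\le2m+1$. By \eqref{eq:quiet}, \eqref{eq:D} and the
failure of the second condition in \eqref{eq:tie}, on $I_k^2$ we have
\[
 |y_x^2-\beta_x(k)|\le(1-e^{-\Delta})|\beta_x(k)|+2w\le3w .
\]
The first condition in \eqref{eq:tie} also fails. Hence $y_x^2$ stays at
distance more than $w$ from $\cH$ on $I_k^2$, and $g(y_x^2)$ is a constant
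element of $S$ there. Since $\psi'(v_x^1)=1$, this constant equals
$c_x^1(k+1)$.
\end{proof}

\section{Proofs of the existence theorems}\label{sec:proofs}

\subsection{Sparse families of events}

\begin{lemma}\label{lem:sparse}
\begin{enumerate}
\item[\rm(i)] Let $\eps\le1$. The cellwise union of $B$ families, each a
translate of an $\eps$-sparse family, is $B\eps^{1/B}$-sparse.
\item[\rm(ii)] Let $(\xi_v)_{v\in\Z^{d+1}}$ be independent and nonnegative,
and let $\mathsf k\ge0$ be a function on $\Z^{d+1}$ with sum at most $M$. For
all $\alpha,\lambda>0$, the events $\{(\mathsf k*\xi)_v>\alpha\}$ are
$\eps$-sparse with $\eps=e^{-\lambda\alpha}\sup_v\E e^{\lambda M\xi_v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the union occurs at every point of $A$, label each point by a family
that occurs there. There are $B^{|A|}$ labelings, and in each of them some
label is used at least $|A|/B$ times.

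(ii) Write $\sum_{v\in A}(\mathsf k*\xi)_v=M\sum_u\theta_u\xi_u$. Then
$0\le\theta_u\le1$ and $\sum_u\theta_u\le|A|$. By independence and Jensen's
inequality,
\[
 \E e^{\lambda M\sum_u\theta_u\xi_u}
 \le\prod_u\bigl(\E e^{\lambda M\xi_u}\bigr)^{\theta_u}
 \le\Bigl(\sup_u\E e^{\lambda M\xi_u}\Bigr)^{|A|}.
\]
Markov's inequality completes the proof.
\end{proof}

We use Toom's stability theorem for the north-east-center rule
\cite[Theorem~5]{Toom}. It does not require independent errors.

\begin{theorem}[Toom]\label{thm:toom}
For every $\eps>0$ there is $\eps_1>0$ with the following property. Let
$(E_{x,k})_{x\in\Z^2,\,k\ge1}$ be $\eps_1$-sparse. Put $\vartheta(x,0)=0$. Let
$\vartheta(x,k+1)=1$ if $E_{x,k+1}$ occurs, and otherwise let it be the
majority of $\vartheta(x,k)$, $\vartheta(x+e_1,k)$ and $\vartheta(x+e_2,k)$.
Then $\Pp(\vartheta(x,k)=1)\le\eps$ for all $x$ and $k$.
\end{theorem}

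\subsection{Choice of the parameters}

\begin{proposition}\label{prop:const}
Let $\eps_0\in(0,1)$ and $0<T_-\le T_+$. The parameters can be chosen so that
\eqref{eq:cond} holds, $U\in\cU(K,L)$, and the following hold for every
$\delta$-perturbed solution that starts within $\delta$ of a configuration.
\begin{enumerate}
\item[\rm(i)] If the temperatures lie in $[0,T_+]$, then each of the families
$E^\zeta$, $E^Z$ and $E^\Theta$ is $\eps_0$-sparse.
\item[\rm(ii)] If the temperatures lie in $[T_-,T_+]$, then the events
$\{(x,k)\text{ is undecided}\}$ are $\eps_0$-sparse.
\end{enumerate}
\end{proposition}

\begin{proof}
We will take $h$ small enough that $\Lambda\le16m$ and
$e^{-\gamma\tau/4}\le\frac12$. The estimates in Steps 1 and 2 are uniform over
such $h$. Define the noise generated within one period by
\[
 \xi_{x,k}=\sup\bigl|\zeta_x^i(t)-e^{-h(t-k\tau)}\zeta_x^i(k\tau)\bigr|,\qquad
 \xi'_{x,k}=\sup\bigl|Z_x^i(t)-e^{\mathsf A(t-k\tau)}Z_x^i(k\tau)\bigr|,
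\]
with suprema over $i$ and $t\in[k\tau,(k+1)\tau]$. Set both to zero for $k<0$.
The temperatures are deterministic, so the pairs $(\xi_{x,k},\xi'_{x,k})$ are
independent for distinct cells. With the same suprema,
\begin{equation}\label{eq:conv}
\begin{split}
 \sup|\zeta_x^i|&\le\xi_{x,k}+\sum_{l<k}2^{-(k-1-l)}\xi_{x,l},\\
 \sup|Z_x^i|&\le\xi'_{x,k}+C_1\sum_{l<k}2^{-(k-1-l)}\xi'_{x,l}.
\end{split}
\end{equation}
These are convolutions with kernels of mass $3$ and $1+2C_1$.

\emph{Step 1: the slow noise.} By \eqref{eq:R}, the martingale that drives
$\zeta_x^i$ has variance at most $2\sigma^2h$ per unit time. Hence $\xi_{x,k}$
is at most the larger of the suprema of the absolute values of two Gaussian
martingales, each of total variance at most
$\sigma^2e^{2h\tau}\le\sigma^2(16m)^4$. For each fixed $\lambda$, therefore,
$\E e^{3\lambda\xi_{x,k}}\to1$ uniformly as $\sigma\to0$. Choose $\lambda$
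with $e^{-\lambda/32}\le\eps_0/2$, and then $\sigma\le1$ so that these
expectations are at most $2$. By \eqref{eq:conv} and
Lemma~\ref{lem:sparse}(ii), $E^\zeta$ is $\eps_0$-sparse.

\emph{Step 2: undecided cells.} Suppose the temperatures lie in $[T_-,T_+]$,
and condition on $\mathcal G_k=\cF_{k\tau+\Delta/h}$. By \eqref{eq:D},
$D_x^2(t_k^2)$ is $\mathcal G_k$-measurable. So $\beta_x(k)$ is conditionally
Gaussian, with variance at least
\[
 \sigma^2\,\frac{T_-}{T_+}\bigl(1-e^{-2(\log\Lambda-\Delta)}\bigr)
 \ge\frac{\sigma^2T_-}{2T_+}.
\]
Bound its density for the first condition in \eqref{eq:tie}, and use Doob's
inequality for the second. This gives
\[
 \Pp\bigl((x,k)\text{ is undecided}\mid\mathcal G_k\bigr)
 \le\frac{8mw}{\sigma}\Bigl(\frac{T_+}{T_-}\Bigr)^{1/2}
 +\frac{\sigma^2(e^{2\Delta}-1)}{w^2}.
\]
Choose $w\le\frac1{32}$, and then $\Delta\le w/(2m+1)$, so that each term is
at most $\eps_0/2$.

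Given $\mathcal G_k$, the event \eqref{eq:tie} depends only on the later
increments of $W_x$. These events are thus conditionally independent for
distinct $x$. The corresponding events of earlier periods belong to
$\mathcal G_k$. Conditioning successively, from the latest period to the
earliest, proves (ii).

The functions $g$ and $\rho$ can now be fixed, and with them $C_2$. Choose
$\kappa\le w$ with $C_1C_2\kappa\le w/2$, and fix $\psi$.

\emph{Step 3: the fast noise and the Hessian.} In this step $C$ does not
depend on $h$. Since $|\ell|\ge1/C_1$, \eqref{eq:R} gives $T_+/R^2\le Ch$. On
a time interval of length one, the process in the definition of $\xi'_{x,k}$
is a bounded matrix function times a Gaussian martingale of variance at most
$Ch$. Here we use Lemma~\ref{lem:trap}(ii) to bound the variance at the start
of the interval. A period is covered by at most $C/h$ such intervals, so
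\[
 \Pp(\xi'_{x,k}>u)\le\frac Ch\,e^{-u^2/(Ch)}.
\]
Consequently $\E e^{\lambda\xi'_{x,k}}\to1$ uniformly as $h\to0$, for each
fixed $\lambda$. As in Step~1, $E^Z$ is $\eps_0$-sparse for small $h$.

When $V$ is differentiated twice, the factor $R^2$ cancels. Since $V$ has
finite range, $\|\nabla^2V\|\le Ch$ as an operator on $\ell^2$. The
eigenvalues of $H$ stay in a compact subset of $(K,L)$, so $U\in\cU(K,L)$ for
small $h$. Fix $h$ so small that these two conclusions and \eqref{eq:cond}
hold.

\emph{Step 4: the perturbation.} Now $C$ may depend on all the parameters
fixed so far, but not on $\delta$ or $\pi$. Let $\bar\Theta_{x,k}$ and
$\bar Z_{x,k}$ be the suprema of $|\Theta_x^i|$ and of
$|\zeta_x^i|+|Z_x^i|$ over $i$ and $t\in[k\tau,(k+1)\tau]$. Set both to zero
for $k<0$. The terms $D$, $\widetilde D$ and $\widetilde Z$ are bounded, so
$|z_x|\le C(1+\bar Z_{x,k}+\bar\Theta_{x,k})$ during period $k$. We also have
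$\|e^{\mathsf At}\|\le Ce^{-ht}$. Hence \eqref{eq:F} gives
\[
 \bar\Theta\le C\delta\bigl(1+\mathsf k*(\bar Z+\bar\Theta)\bigr),
\]
where $\mathsf k$ is the probability kernel proportional to
$\pi(-x)e^{-h\tau k}\mathbf 1_{\{k\ge0\}}$.

Assume $C\delta\le\frac12$ and iterate this inequality. After $j$ iterations
the remainder is $(C\delta)^j\mathsf k^{*j}*\bar\Theta$. At each cell it tends
to zero in $L^1$, by the moment condition on solutions. Combining the result
with \eqref{eq:conv}, we obtain almost surely
\[
 \bar\Theta\le C'\delta\bigl(1+\mathsf k'*(\xi+\xi')\bigr),
\]
where $\mathsf k'\ge0$ is deterministic with sum at most one, and $C'$ does
not depend on $\delta$ or $\pi$. The expectations
$\E e^{\xi_{x,k}+\xi'_{x,k}}$ are uniformly bounded. Apply
Lemma~\ref{lem:sparse}(ii) with $\lambda=M=1$ and
$\alpha=\kappa'/(C'\delta)-1$. It shows that $E^\Theta$ is $\eps_0$-sparse
when $\delta$ is small.
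\end{proof}

\subsection{Proofs of Theorems~\ref{thm:sim} and~\ref{thm:tc}}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Put $B=7|\cN|$, and apply Proposition~\ref{prop:const} with
$\eps_0=(\eps/B)^B$. Fix $(x,k)$. Suppose that $(x+j,k)$ is quiet for all
$j\in\cN$. If $k\ge1$, suppose also that $(x+j,k-1)$ is quiet and not
undecided for all $j\in\cN$.

Then $c^1_{x+j}(k)\in S$ for all $j\in\cN$. This holds by definition if $k=0$,
and by Lemma~\ref{lem:step}(iii) otherwise. Part (i) of that lemma gives
$\eta_{x+j}(k)=c^1_{x+j}(k)$. Part (ii) with $\cN'=\cN$, followed by part (i),
gives
\[
 \eta_x(k+1)=c_x^1(k+1)=f\bigl((\eta_{x+j}(k))_{j\in\cN}\bigr).
\]
So there is no error at $(x,k+1)$.

The error events are therefore contained in a union of $B$ translates of
$\eps_0$-sparse families. By Lemma~\ref{lem:sparse}(i), they are
$\eps$-sparse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tc}]
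Take $\cN=\{0,e_1,e_2\}$. Let $f(\eta)=a+1\bmod m$ if at least two of the
three entries of $\eta$ equal $a$, and let $f(\eta)=0$ if all three differ.
Let $\eps_1<1$ be as in Theorem~\ref{thm:toom}. Apply
Proposition~\ref{prop:const} with $\eps_0=(\eps_1/9)^9$ and $T_-=T_+$. We use
only its part (i), which holds for all temperatures in $[0,T_+]$.

(i) Let $E_{x,k+1}$ be the event that $(x+j,k)$ fails to be quiet for some
$j\in\cN$. These events are $\eps_1$-sparse by Lemma~\ref{lem:sparse}(i).
Define $\vartheta$ as in Theorem~\ref{thm:toom}, separately on each plane
parallel to $e_1$ and $e_2$. We claim that $\vartheta(x,k)=0$ implies
\[
 c_x^1(k)=k\bmod m\qquad\text{and}\qquad
 |y_x^1(k\tau)-c_x^1(k)|\le\tfrac18 .
\]
For $k=0$ this holds once $\delta\le R/8$, which we may assume. Suppose that
it holds at time $k$ and that $\vartheta(x,k+1)=0$. Then the three cells
$(x+j,k)$ are quiet, and two of them have $c^1_{x+j}(k)=k\bmod m$. Apply
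Lemma~\ref{lem:step}(ii) with $\cN'$ equal to these two offsets, and then
Lemma~\ref{lem:step}(i). This proves the claim at $(x,k+1)$.
Theorem~\ref{thm:toom} now gives (i).

(ii) Start \eqref{eq:FL} from $z_x(0)=z^{(0)}$ for all $x$, and let
$\lambda_k$ be the law of $z(k\tau)$. It is translation invariant. In
\eqref{eq:dec} we have $\Theta=0$, and the other terms are bounded or are
Gaussian with bounded variance. Hence $\sup_{x,k}\E|z_x(k\tau)|^2<\infty$. The
sets $\{\sum_xe^{-|x|/2}|z_x|^2\le M\}$ are compact in $\cX$, so the laws
$\lambda_k$ are tight.

Let $\mu_0$ be a weak limit point of $l^{-1}\sum_{k<l}\lambda_{km}$ as
$l\to\infty$, and put $\mu_a=\mu_0P^a$. By the Feller property,
$\mu_0P^m=\mu_0$, and $\mu_a$ is the limit of $l^{-1}\sum_{k<l}\lambda_{km+a}$
along the same subsequence. Each $\mu_a$ is thus tempered and translation
invariant. By (i), it gives mass at least $1-\eps>\frac12$ to the closed set
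$\{|Y(q_0)-a|\le\frac18\}$. These sets are disjoint, so the laws $\mu_a$ are
distinct.
\end{proof}

\section{Proof of contraction and sharpness of the threshold}\label{sec:upper}

\begin{proof}[Proof of Proposition~\ref{prop:contr}]
Replacing $L$ by $\max\{L,\gamma^2\}$, we may assume that
$\sqrt L-\sqrt K<\gamma\le\sqrt L$. Put $c_0=(K+L)/2$, $\varrho=(L-K)/2$ and
$\Omega=(c_0-\gamma^2/4)^{1/2}>0$. Then
\begin{equation}\label{eq:gap}
 \gamma^2\Omega^2-\varrho^2
 =\tfrac14\bigl(\gamma^2-(\sqrt L-\sqrt K)^2\bigr)
 \bigl((\sqrt L+\sqrt K)^2-\gamma^2\bigr)>0 .
\end{equation}
Let $\mathsf q=q-\tilde q$ and $\mathsf v=p-\tilde p+\frac\gamma2\mathsf q$.
The noise cancels, and
\[
 \dot{\mathsf q}=\mathsf v-\tfrac\gamma2\mathsf q,\qquad
 \dot{\mathsf v}=-\Omega^2\mathsf q-\tfrac\gamma2\mathsf v-\mathsf B(t)\mathsf q,
 \qquad
 \mathsf B(t)=\int_0^1\nabla^2U(\tilde q+\theta\mathsf q,t)\,d\theta-c_0I .
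\]
The matrix $\mathsf B(t)$ has finite range and norm at most $\varrho$ on
$\ell^2$.

Fix $x_0$, and let $\mathsf M$ be multiplication by $e^{-\alpha|x-x_0|}$, where
$0<\alpha\le1$. By the finite range,
$\|\mathsf M\mathsf B(t)\mathsf M^{-1}\|\le\varrho+C\alpha$. The quantity
$\mathcal E=\|\mathsf M\mathsf v\|^2+\Omega^2\|\mathsf M\mathsf q\|^2$ is
almost surely finite, and
\[
 \dot{\mathcal E}
 =-\gamma\mathcal E-2\langle\mathsf M\mathsf v,\mathsf M\mathsf B(t)\mathsf q\rangle
 \le-\Bigl(\gamma-\frac{\varrho+C\alpha}\Omega\Bigr)\mathcal E .
\]
By \eqref{eq:gap}, the factor in parentheses is positive for small $\alpha$.
The initial laws are tempered, so $\E\mathcal E(0)$ is bounded uniformly in
$x_0$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The first assertion is Theorem~\ref{thm:tc}(ii). For the second, suppose that
$\mu_0,\dots,\mu_{m-1}$ is an $m$-cycle. Start $z$ from $\mu_0$ and $\tilde z$
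from $\mu_1$, with the same noise. At the times $km\tau$ their laws are again
$\mu_0$ and $\mu_1$. Letting $k\to\infty$ in Proposition~\ref{prop:contr}
shows that all finite-dimensional marginals of $\mu_0$ and $\mu_1$ agree. This
contradicts $\mu_0\ne\mu_1$.
\end{proof}

\section{Extension to pair interactions}\label{sec:pair}

The term $\psi(v_x^2)G_x$ couples all the sites of $x+\cN$. Two-body forces
suffice if the rule is evaluated during the rounding step.

\begin{proposition}\label{prop:pair}
In Theorem~\ref{thm:sim}, $U$ can be taken to be a sum of one-site terms and
of two-site terms that couple $x$ to $x+j$ for $j\in\cN$. In particular, under
the hypotheses of that theorem and for $d\ge2$, there is a potential in
$\cU(K,L)$ with nearest-neighbor pair interactions such that
$\Pp(\eta_x(k)=k\bmod m)\ge1-\eps$ for all $x$ and $k$. This holds for every
$\delta$-perturbed solution that has temperatures in $[T_-,T_+]$ and starts
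within $\delta$ of the zero configuration.
\end{proposition}

\begin{proof}
Enumerate $\cN=\{j_1,\dots,j_{|\cN|}\}$, put $M=m^{|\cN|}$, and replace $G$ by
\[
 G\bigl((y_j)_{j\in\cN}\bigr)
 =\sum_{l=1}^{|\cN|}m^{l-1}\sum_{a\in S}a\,\chi_a(y_{j_l})\in[0,M-1].
\]
Near a pattern $\eta\in S^{\cN}$, this function equals the integer whose
digits in base $m$ are the entries of $\eta$. Take
$\cH=\{\frac12,\dots,M-\frac32\}$. When $\dist(y,\cH)\ge w$, let
$g(y)=f(\eta)$, where $\eta$ lists the digits of the element of
$\{0,\dots,M-1\}$ nearest to $y$. Every term of \eqref{eq:U} now involves at
most two sites.

Replace $m$ by $M$ in the definitions of $\tau$ and $C_2$, in \eqref{eq:cond},
and in the subsequent bounds. Parts (i) and (iii) of Lemma~\ref{lem:step} and
Proposition~\ref{prop:const} keep their proofs. Part (ii) of
Lemma~\ref{lem:step} holds for $\cN'=\cN$: the value $c_x^2(k)$ is now the
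integer that codes the pattern, and $g$ equals the value of the rule within
$\frac18$ of that integer. The proof of Theorem~\ref{thm:sim} uses nothing
more.

For the second assertion, use the rule from the proof of
Theorem~\ref{thm:tc}, and make the errors $\eps_1$-sparse. Apply
Theorem~\ref{thm:toom} to the error events. By induction, $\vartheta(x,k)=0$
implies $\eta_x(k)=k\bmod m$.
\end{proof}

\section{Consequences, scope and open problems}\label{sec:disc}

Theorems~\ref{thm:sim} and~\ref{thm:tc} settle Question~\ref{q}. Reciprocal
forces, inertia, unbounded variables and an equilibrium bath do not prevent an
infinitely long-lived subharmonic response. Energy barriers are not needed
either, since our potentials are uniformly convex at every instant. Within
that class the threshold friction is $\sqrt L-\sqrt K$. We have not treated
the case of equality.

Theorem~\ref{thm:sim} transfers to Langevin lattices any property of a
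cellular automaton that is stable under sparse errors. Machado et al.\
\cite{MZYZ} invoke the one-dimensional automaton of G\'acs \cite{Gacs} under
condition \eqref{eq:sparse}. With G\'acs's theorem in that form,
Theorem~\ref{thm:sim} also yields time crystals for $d=1$. We have not
rederived that form, and none of our statements depends on it.

The potentials are designed, and the constants are far from optimal. In
Theorem~\ref{thm:sim} the potential depends on $\eps$ and on the temperature
range. We do not claim that the best constant in \eqref{eq:sparse} tends to
zero as $T\to0$ for a fixed potential. Theorem~\ref{thm:tc} shows that a
low-temperature time crystal does not require such a statement. It remains
open to prove \eqref{eq:sparse} for the quartic model of \cite{MZYZ}, and to
find the threshold friction when each site carries a single scalar oscillator.

\end{document}
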